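\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathord{\Uparrow}}
\newcommand{\upset}{\mathord{\uparrow}}
\newcommand{\downset}{\mathord{\downarrow}}
\newcommand{\En}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\powerset}{\mathcal{P}}
\newcommand{\Lad}{L^0_{\mathrm{ad}}}
\newcommand{\Cov}[1]{\mathrm{C}(#1)}
\newcommand{\bvs}[1]{\|#1\|}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Domain-Valued Random Variables Without a Countable Base}
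\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furber, Mardare, Panangaden and Scott identified the random variables valued in a countably based domain with the elements of a domain in a Boolean-valued universe. We extend their isomorphism to all domains and all complete Boolean algebras, by using adapted random variables on a suitable sample space. Every probability space has such an extension, with the same measure algebra. We then ask what is possible without changing the sample space. On a complete probability space, every Boolean-valued element of a domain of weight at most $\aleph_1$ comes from a random variable. This bound is optimal, as there is a counterexample of weight $\aleph_2$ in ZFC, and only the purely atomic probability spaces serve for all domains. We characterize the least weight of a counterexample for every Radon probability space.
\end{abstract}

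\maketitle

\section{Introduction}
One way to give a semantics to higher-order probabilistic programs is to take a model of $\lambda$-calculus and replace its elements by random variables. This was proposed by Scott \cite{Sco14} and developed in \cite{BFK18}. It builds on the observation that real random variables are the real numbers of a Boolean-valued model \cite{Sco67}.

In \cite{FMPS}, Furber, Mardare, Panangaden and Scott prove the corresponding fact for domains. Let $X$ be a sample space whose algebra $A$ of events modulo negligible events is complete, and let $D$ be a continuous dcpo with a \emph{countable} base $B$. Then the space $L^0(X;D)$ of random variables is isomorphic to the domain $RI^A(B)$ of rounded ideals of $B$ in the Boolean-valued universe $V^A$ \cite[Theorem 6.9]{FMPS}. Theorems of domain theory can therefore be read as theorems about random variables. The domain $RI^A(B)$ makes sense for every base, but the proof uses countability throughout.

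The difficulties of uncountable settings are familiar in measure theory. Jamneshan and Tao \cite[\S 5]{JT} discuss how realizations of Boolean homomorphisms by measurable maps can fail to exist, or to be unique. On the positive side, the lifting theorem gives realizations when the target carries a compact measure, such as a Radon measure on a Hausdorff space \cite[343B]{Fre3}. That argument needs compact sets that can be intersected, and in a general domain the intersection of two compact upper sets need not be compact.

Our main result is an isomorphism theorem with no restriction on the domain or on the Boolean algebra (Theorems \ref{IsoTheorem} and \ref{MainTheorem}). We attach to each sample point a set of base elements, and call a random variable \emph{adapted} if its value is approximated from that set. For every $A$ and every cardinal $\kappa$ we construct a sample space with algebra $A$ on which, for all domains of weight at most $\kappa$, the adapted random variables form a copy of $RI^A(B)$. The order is still pointwise, and equality is still equality almost everywhere. For a countable base one can attach the whole base to every point of the original space. All random variables are then adapted, and we recover the theorem of \cite{FMPS}.

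Neither of our two modifications can be omitted. The statement of \cite[Theorem 6.9]{FMPS}, taken word for word, holds on a complete probability space for all domains of weight at most $\kappa$ exactly when $\kappa$ is less than the additivity $\add(\En)$ of the null ideal (Proposition \ref{LiteralProp}). And if $A$ is not atomic, then every fixed sample space misses some element of some $RI^A(B)$ altogether (Theorem \ref{NonAtomicTheorem}).

This leads us to ask how large such a domain must be. On a complete probability space it cannot be coherent, and its weight must be greater than $\add(\En)$, hence at least $\aleph_2$ (Section \ref{FixedSection}). The weight $\aleph_2$ is attained, in ZFC, on every Radon probability space with a non-separable measure algebra. For Lebesgue measure the least weight is characterized by a covering property of null sets (Section \ref{CounterSection}). It is $(2^{\aleph_0})^+$ under Martin's axiom, and in Appendix \ref{ForcingAppendix} we show that the natural guess $\add(\En)^+$ cannot be proved in ZFC.

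Several of our tools are borrowed. The new sample space is built from the closed unbounded filter on countable subsets, due to Jech \cite{Jec73} and Kueker \cite{Kue77}, and adapted random variables are a form of Kueker's countable approximations. The result on coherent domains is an adaptation of the classical lifting argument. A special role for $\aleph_1$ generators also appears in Fremlin's work on countably compact measures \cite{Fre00}, though we do not use its results.

\section{Background on Domains and Random Variables}
We work in ZFC and mostly follow the notation of \cite{FMPS}. For domain theory see \cite{AJ94}. A \emph{domain} is a non-empty continuous dcpo. Directed sets are non-empty. We write $\Op(D)$ for the Scott topology of $D$, and $\uu b$ for the open set $\{d \in D \mid b \ll d\}$. If $B$ is a base, then
\begin{equation}\label{BaseEqn}
U = \bigcup_{b \in B \cap U} \uu b \qquad \text{for all } U \in \Op(D).
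\end{equation}
The \emph{weight} of $D$ is the least infinite cardinal $\kappa$ such that $D$ has a base of size at most $\kappa$. The letter $\kappa$ always denotes an infinite cardinal.

A \emph{negligibility space} $(X,\Sigma,\En)$ consists of a $\sigma$-algebra $\Sigma$ on $X$ and a $\sigma$-ideal $\En \subseteq \Sigma$ for which $A = A(X) = \Sigma/\En$ is a complete Boolean algebra. We assume $X \notin \En$. ``Almost all $x$'' means all $x$ outside some member of $\En$. The space is \emph{complete} if subsets of negligible sets are negligible. If a set $E$ agrees with $E' \in \Sigma$ outside a negligible set, we write $[E]$ for the class of $E'$ in $A$. In a complete space such an $E$ is itself measurable. Probability spaces are negligibility spaces, and their algebras satisfy the countable chain condition (ccc), so that every join is the join of a countable subfamily.

\begin{defi}
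Let $D$ be a domain with base $B$. The set $RI^A(B)$ consists of the functions $S : B \to A$ such that for every finite $C \subseteq B$, possibly empty,
\begin{equation}\label{RIEqn}
\bigwedge_{c \in C} S(c) = \bigvee \{ S(b) \mid b \in B \text{ and } c \ll b \text{ for all } c \in C \}.
\end{equation}
Its $A$-valued order is $\bvs{S_1 \leq S_2} = \bigwedge_{b \in B} (S_1(b) \Rightarrow S_2(b))$.
\end{defi}

The cases $|C| \leq 2$ amount to the conditions in \cite[Definition 6.6]{FMPS}, and imply the others by induction. It is shown there that $RI^A(B)$ is a copy of the domain of rounded ideals of $\check{B}$ in $V^A$. A \emph{strict isomorphism} of $A$-posets is a bijection preserving the values $\bvs{\cdot \leq \cdot}$.

For $S \in RI^A(B)$ and $U \in \Op(D)$, put
\[
\overline{S}(U) = \bigvee_{b \in B \cap U} S(b).
\]
Clearly $\overline{S}$ preserves arbitrary joins. By \eqref{RIEqn} it preserves finite meets, and $\overline{S}(\uu b) = S(b)$. Conversely, by \eqref{BaseEqn}, any frame homomorphism $h : \Op(D) \to A$ equals $\overline{S}$ for the element $S(b) = h(\uu b)$ of $RI^A(B)$.

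\begin{defi}
A \emph{random variable} is a function $f : X \to D$ such that $f^{-1}(U) \in \Sigma$ for all $U \in \Op(D)$. We write $L^0(X;D)$ for the set of random variables modulo equality almost everywhere, and define $F(f) : B \to A$ by
\[
F(f)(b) = [f^{-1}(\uu b)].
\]
We say $f$ \emph{realizes} $S$ if $F(f) = S$. We say $f$ is \emph{smooth} if $U \mapsto [f^{-1}(U)]$ preserves arbitrary joins.

The space $X$ \emph{represents} $D$ if every $S \in RI^A(B)$ has a smooth realization. We write $\rep(X)$ for the least weight of a domain that $X$ does not represent, or $\infty$ if there is none.
\end{defi}

On a probability space, $f$ is smooth exactly when its law is a continuous valuation. In general, $f$ is a smooth realization of $S$ iff $[f^{-1}(U)] = \overline{S}(U)$ for all open $U$. So $X$ represents $D$ iff every frame homomorphism $\Op(D) \to A$ is induced by a random variable, a condition that does not depend on $B$.

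\section{Random Variables in an Arbitrary Domain}
\label{MainSection}
Countable unions of events compute joins in $A$, while uncountable unions in general do not. We get around this by letting the index set of a union depend on the sample point.

\begin{defi}
A \emph{$\kappa$-witness system} on a negligibility space $X$ is a family $(M_x)_{x \in X}$ of subsets of $\kappa$ such that, for every family $(E_i)_{i < \kappa}$ in $\Sigma$, the diagonal union
\[
\nabla_i E_i = \{ x \mid \exists i \in M_x .\, x \in E_i \}
\]
belongs to $\Sigma$ and $[\nabla_i E_i] = \bigvee_{i<\kappa} [E_i]$.
\end{defi}

Taking complements, $\{x \mid \forall i \in M_x.\, x \in E_i\}$ is measurable and has class $\bigwedge_i [E_i]$. These two rules can be iterated, so any finite string of quantifiers over $M_x$ is evaluated by the corresponding joins and meets over $\kappa$. Every negligibility space has the $\aleph_0$-witness system $M_x = \omega$.

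\begin{defi}
Let $X$ have a $\kappa$-witness system and let $D$ have a base $B = \{b_i \mid i < \kappa\}$, repetitions being allowed. A random variable $f : X \to D$ is \emph{adapted} if, for almost all $x$,
\begin{equation}\label{AdaptedEqn}
\text{for every open } U \ni f(x) \text{ there is } i \in M_x \text{ with } b_i \in U \text{ and } b_i \ll f(x).
\end{equation}
We write $\Lad(X;D) \subseteq L^0(X;D)$ for the set of classes of adapted random variables.
\end{defi}

This does not depend on the base or on its enumeration. Indeed, let $\{b'_k \mid k<\kappa\}$ be another base. By interpolation and the rules above, almost every $x$ has the property that for all $i,j \in M_x$ with $b_i \ll b_j$ there is $k \in M_x$ with $b_i \ll b'_k \ll b_j$. Two applications of \eqref{AdaptedEqn} give $i,j \in M_x$ with $b_i \in U$ and $b_i \ll b_j \ll f(x)$, and then $b'_k \in U$ and $b'_k \ll f(x)$.

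\begin{thm}\label{IsoTheorem}
Let $X$ be a negligibility space with a $\kappa$-witness system, and $D$ a domain with a base $B$ of size at most $\kappa$. Adapted random variables are smooth, the formula
\[
\bvs{[f] \leq [g]} = [\{ x \mid f(x) \leq g(x) \}]
\]
makes $\Lad(X;D)$ an $A$-poset, and $F : \Lad(X;D) \to RI^A(B)$ is a strict isomorphism.
\end{thm}
\begin{proof}
Let $f$ be adapted and $U$ open. Wherever \eqref{AdaptedEqn} holds, $f(x) \in U$ iff there is $i \in M_x$ with $b_i \in U$ and $f(x) \in \uu b_i$. Hence
\[
[f^{-1}(U)] = \bigvee_{b \in B \cap U} F(f)(b).
\]
The right-hand side preserves joins in $U$, so $f$ is smooth and $F(f) \in RI^A(B)$.

Let $g$ be another adapted random variable. Wherever \eqref{AdaptedEqn} holds for $f$, we have
\[
f(x) \leq g(x) \quad\Longleftrightarrow\quad \forall i \in M_x.\ (b_i \ll f(x) \Rightarrow b_i \ll g(x)).
\]
The forward implication is clear. If $f(x) \not\leq g(x)$, then \eqref{AdaptedEqn} for $U = D \setminus \downset g(x)$ refutes the right-hand side. So the class of $\{x \mid f(x) \leq g(x)\}$ is defined and equals $\bvs{F(f) \leq F(g)}$. In particular, if $F(f) = F(g)$ then $f = g$ almost everywhere.

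It remains to show that $F$ is surjective. Given $S \in RI^A(B)$, choose $E_i \in \Sigma$ with $[E_i] = S(b_i)$, and put
\[
\Delta_x = \{ b_i \mid i \in M_x \text{ and } x \in E_i \}.
\]
By \eqref{RIEqn}, each of the conditions
\begin{gather*}
\exists i \in M_x.\ x \in E_i, \\
\forall i,j \in M_x.\ \bigl(x \in E_i \cap E_j \Rightarrow \exists k \in M_x.\ (b_i, b_j \ll b_k \text{ and } x \in E_k)\bigr)
\end{gather*}
defines a measurable set of class $1$. So $\Delta_x$ is $\ll$-directed for all $x$ outside some $N \in \En$. Define $f(x) = \bigvee \Delta_x$ for $x \notin N$, and let $f$ be constant on $N$.

For $x \notin N$ and $U$ open, $f(x) \in U$ iff $\Delta_x$ meets $U$. Therefore $f^{-1}(U)$ is measurable and has class $\overline{S}(U)$, so $F(f) = S$. Since $\Delta_x$ is $\ll$-directed, all of its elements are way below $f(x)$, so $f$ is adapted.
\end{proof}

If $\kappa = \aleph_0$ and $M_x = \omega$, then \eqref{AdaptedEqn} holds for every $f$ and every $x$. In this case Theorem \ref{IsoTheorem} is the isomorphism $L^0(X;D) \cong RI^A(B)$ of \cite[Theorem 6.9]{FMPS}. We now construct witness systems for arbitrary $\kappa$.

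\begin{prop}\label{ExistenceProp}
Let $(X,\Sigma,\En)$ be either
\begin{enumerate}[(a)]
\item a negligibility space whose algebra is ccc, or
\item the Stone space of a complete Boolean algebra, with $\Sigma$ the sets having the Baire property and $\En$ the meagre sets.
\end{enumerate}
Let $\hat{X}$ be the set of pairs $(x,M)$ with $x \in X$ and $M$ a countable subset of $\kappa$, and let $\pi : \hat{X} \to X$ be the projection. Then $\hat{X}$ can be made into a complete negligibility space such that $\pi^{-1}$ induces an isomorphism $A(X) \cong A(\hat{X})$, and $M_{(x,M)} = M$ is a $\kappa$-witness system.
\end{prop}
\begin{proof}
A \emph{test} is a family of sets $E_{n,s,i} \in \Sigma$, indexed by $n<\omega$, finite sequences $s \in \kappa^{<\omega}$ and $i<\kappa$, such that $\bigvee_i [E_{n,s,i}] = 1$ for all $n$ and $s$. The pair $(x,M)$ \emph{passes} the test if
\[
\forall n < \omega.\ \forall s \in M^{<\omega}.\ \exists i \in M.\ x \in E_{n,s,i}.
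\]
Let $\hat{\En}$ consist of the sets $H \subseteq \hat{X}$ for which there is a test that no element of $H$ passes. Countably many tests can be merged using a bijection $\omega \times \omega \cong \omega$, so $\hat{\En}$ is a $\sigma$-ideal of subsets of $\hat{X}$. Let $\hat{\Sigma}$ be the $\sigma$-algebra of sets that differ from some $\pi^{-1}(E)$, $E \in \Sigma$, by a member of $\hat{\En}$.

We first show that $\pi^{-1}(E) \in \hat{\En}$ iff $E \in \En$, which gives the isomorphism of algebras. If $E \in \En$, use the test all of whose sets are $X \setminus E$. If $E \notin \En$ and a test is given, we must find a pair $(x,M)$ that passes it and has $x \in E$.

In case (a), for each $n,s$ choose a countable $I_{n,s} \subseteq \kappa$ such that $\bigcup_{i \in I_{n,s}} E_{n,s,i}$ has class $1$. Closing off in $\omega$ steps gives a countable $M$ with $I_{n,s} \subseteq M$ for all $n$ and all $s \in M^{<\omega}$. There are countably many such $(n,s)$, so $(x,M)$ passes for almost all $x$, and hence for some $x \in E$.

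In case (b) we use the Rasiowa--Sikorski argument. We build a decreasing sequence of non-empty clopen sets and an increasing sequence of finite subsets of $\kappa$, whose union will be $M$. Start with a non-empty clopen $O$ such that $O \setminus E$ is meagre. There are two kinds of task. To \emph{avoid} a nowhere dense set, shrink the current clopen set so as to miss it. To \emph{answer} $(n,s)$, choose $i$ such that $E_{n,s,i}$ meets the current clopen set in a non-meagre set, shrink to a clopen $O'$ with $O' \setminus E_{n,s,i}$ meagre, and add $i$ to the finite set. We answer every $(n,s)$ with $s$ a sequence from one of the finite sets, and we avoid countably many nowhere dense sets covering each of the meagre sets $O \setminus E$ and $O' \setminus E_{n,s,i}$. Each step creates only countably many tasks, so all can be carried out in $\omega$ steps. By compactness the clopen sets have a common point $x$, and $(x,M)$ is as required.

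Next, $\hat{\En}$ is closed under diagonal unions. Suppose that for each $j<\kappa$ no element of $H_j$ passes the test $(E^j_{n,s,i})$. Define a test by $E_{n,j^\frown s,i} = E^j_{n,s,i}$ and $E_{n,\emptyset,i} = X$. If $(x,M)$ passes it, then $(x,M)$ passes the $j$th test for every $j \in M$, so $(x,M) \notin \nabla_j H_j$.

Finally, let $H_i \in \hat{\Sigma}$ for $i<\kappa$. Choose $E_i \in \Sigma$ with $H_i \mathbin{\triangle} \pi^{-1}(E_i) \in \hat{\En}$, and $E \in \Sigma$ with $[E] = \bigvee_i [E_i]$. By the previous paragraph, $\nabla_i H_i$ differs negligibly from $H = \nabla_i \pi^{-1}(E_i)$, and
\[
H \setminus \pi^{-1}(E) = \nabla_i \pi^{-1}(E_i \setminus E) \in \hat{\En}.
\]
No element of $\pi^{-1}(E) \setminus H$ passes the test $E_{n,s,i} = E_i \cup (X \setminus E)$. So $\nabla_i H_i$ differs negligibly from $\pi^{-1}(E)$, as required.
\end{proof}

\begin{thm}\label{MainTheorem}
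For every non-trivial complete Boolean algebra $A$ and every $\kappa$, there is a complete negligibility space $\hat{X}$ with algebra $A$, and a $\kappa$-witness system on it, such that
\[
F : \Lad(\hat{X};D) \longrightarrow RI^A(B)
\]
is a strict isomorphism for every domain $D$ and every base $B$ of $D$ of size at most $\kappa$. If $A$ is the measure algebra of a probability space $X$, then $\hat{X}$ can be taken to be a probability space with a measure-preserving map $\hat{X} \to X$ that induces the isomorphism of algebras.
\end{thm}
\begin{proof}
In the Stone space of $A$, every set with the Baire property differs from a unique clopen set by a meagre set, so the algebra in case (b) of Proposition \ref{ExistenceProp} is $A$. For a probability space use case (a), and transport the measure along the isomorphism of algebras. Now apply Theorem \ref{IsoTheorem}.
\end{proof}

For $\lambda$-calculus one also wants application to be computed pointwise. The following extends \cite[Proposition 5.4]{FMPS}, which treats the Engeler model.

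\begin{prop}
In Theorem \ref{IsoTheorem}, suppose that $X$ is complete. If $\cdot : D \times D \to D$ is Scott continuous and $f,g$ are adapted, then $x \mapsto f(x) \cdot g(x)$ is a smooth random variable, and
\[
F(f \cdot g)(b) = \bigvee \{ F(f)(c) \land F(g)(d) \mid c,d \in B \text{ and } b \ll c \cdot d \}.
\]
\end{prop}
\begin{proof}
Apply \eqref{AdaptedEqn} to one argument at a time. For almost all $x$, the element $f(x) \cdot g(x)$ lies in an open set $U$ iff there are $i,j \in M_x$ with $b_i \ll f(x)$, $b_j \ll g(x)$ and $b_i \cdot b_j \in U$. So $(f \cdot g)^{-1}(U)$ is measurable, with class $\bigvee \{F(f)(c) \land F(g)(d) \mid c \cdot d \in U\}$. This expression preserves joins in $U$.
\end{proof}

We end the section by determining when adaptedness is unnecessary. For a complete probability space, $\add(\En)$ is the least size of a family of null sets whose union is not null, or $\infty$ if there is none. It is at least $\aleph_1$. Unless the space is purely atomic it is at most $2^{\aleph_0}$, as one sees by repeatedly halving the atomless part.

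\begin{prop}\label{LiteralProp}
Let $X$ be a complete probability space. If $\kappa < \add(\En)$, then $F$ is a strict isomorphism $L^0(X;D) \to RI^A(B)$ whenever $|B| \leq \kappa$. If $\kappa \geq \add(\En)$, then $F$ is not injective on $L^0(X;\powerset(\kappa))$, even when restricted to smooth random variables.
\end{prop}
\begin{proof}
By the ccc, a union of $\kappa$ measurable sets is the union of countably many of them together with $\kappa$ null sets. So if $\kappa<\add(\En)$, then $M_x = \kappa$ is a witness system. Every random variable is adapted to it, and Theorem \ref{IsoTheorem} applies.

Otherwise, take null sets $(N_i)_{i<\kappa}$ whose union is not null. Let $f(x) = \kappa$ and $g(x) = \{i \mid x \notin N_i\}$. A non-empty open subset of $\powerset(\kappa)$ contains all supersets of some finite set, so its preimages under $f$ and $g$ are conull. Thus $f$ and $g$ are smooth and $F(f) = F(g)$, but they differ throughout $\bigcup_i N_i$.
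\end{proof}

\section{Random Variables on a Fixed Probability Space}
\label{FixedSection}
In this section $X$ is a complete probability space. Although realizations need not be unique almost everywhere, we can still ask whether $X$ represents $D$. When it does, $RI^A(B)$ is the set of smooth random variables modulo the relation that $[f^{-1}(U)] = [g^{-1}(U)]$ for every open $U$.

By the lifting theorem \cite[341K]{Fre3} there is a Boolean homomorphism $\theta : A \to \Sigma$ with $[\theta(a)] = a$ for all $a$. Given $S \in RI^A(B)$, we write $E_b = \theta(S(b))$.

\begin{lem}\label{CriterionLemma}
Suppose that $(\Delta_x)_{x \in X}$ is a family of subsets of $B$ such that
\begin{enumerate}[(i)]
\item $\Delta_x$ is directed for almost all $x$;
\item if $b \in \Delta_x$, then $x \in E_b$;
\item for each $b \in B$, for almost all $x \in E_b$, some element of $\Delta_x$ is above $b$.
\end{enumerate}
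Then $S$ has a smooth realization.
\end{lem}
\begin{proof}
Let $f(x) = \bigvee \Delta_x$ outside the null set $N$ where (i) fails, and let $f$ be constant on $N$. Let $U$ be open. If $x \notin N$ and $f(x) \in U$, then $\Delta_x$ meets $U$, so $x \in \theta(\overline{S}(U))$ by (ii). In the other direction, choose a countable $C \subseteq B \cap U$ with $\bigvee_{b \in C} S(b) = \overline{S}(U)$. By (iii), $f^{-1}(U)$ contains almost all points of $\bigcup_{b \in C} E_b$. As $X$ is complete, $f^{-1}(U)$ is measurable and has class $\overline{S}(U)$.
\end{proof}

A domain is \emph{coherent} if the intersection of any two compact upper sets is compact. Continuous lattices, bounded-complete domains and FS-domains are coherent \cite[\S 4.2]{AJ94}.

\begin{prop}\label{CoherentProp}
A complete probability space represents every coherent domain.
\end{prop}
\begin{proof}
Let $\Delta_x = \{ b \in B \mid \exists b' \in B.\ b \ll b' \text{ and } x \in E_{b'} \}$. Condition (ii) of Lemma \ref{CriterionLemma} holds because $b \ll b'$ implies $S(b') \leq S(b)$. By \eqref{RIEqn} and the ccc, $b \in \Delta_x$ for almost all $x \in E_b$, and consequently $\Delta_x \neq \emptyset$ for almost all $x$.

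For directedness, let $b_1 \ll b_1'$ and $b_2 \ll b_2'$ with $x \in E_{b_1'} \cap E_{b_2'}$. The compact set $\upset b_1' \cap \upset b_2'$ is contained in $\uu b_1 \cap \uu b_2$. Using \eqref{BaseEqn} twice, we can cover it by finitely many sets $\uu c'_l$, where $c_l, c'_l \in B$ and $b_1,b_2 \ll c_l \ll c'_l$. By \eqref{RIEqn}, $S(b_1') \land S(b_2') \leq \bigvee_l S(c'_l)$. As $\theta$ preserves finite meets and joins, $x \in E_{c'_l}$ for some $l$. Then $c_l$ is an upper bound of $b_1,b_2$ in $\Delta_x$.
\end{proof}

For general domains we use a property of the null ideal instead.

\begin{defi}
The space $X$ has property $\Cov{\kappa}$ if for every family $(N_K)$ of null sets, indexed by the non-empty finite sets $K \subseteq \kappa$, there are null sets $(Z_i)_{i<\kappa}$ such that
\[
N_K \subseteq \bigcup_{i \in K} Z_i \qquad \text{for all } K.
\]
\end{defi}

\begin{thm}\label{PositiveTheorem}
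A complete probability space with property $\Cov{\kappa}$ represents every domain of weight at most $\kappa$. Property $\Cov{\kappa}$ holds whenever $\kappa \leq \add(\En)$. In particular, every complete probability space represents every domain of weight at most $\aleph_1$.
\end{thm}
\begin{proof}
Let $B = \{b_i \mid i<\kappa\}$ and $S \in RI^A(B)$. For non-empty finite $K \subseteq \kappa$ we define, by recursion on $|K|$, a function $\beta_K : X \to B$ with countable range and measurable fibres, such that for almost all $x$:
\begin{enumerate}[(a)]
\item $x \in E_{\beta_K(x)}$;
\item $\beta_L(x) \leq \beta_K(x)$ whenever $\emptyset \neq L \subsetneq K$;
\item if $K = \{i\}$ and $x \in E_{b_i}$, then $b_i \leq \beta_K(x)$.
\end{enumerate}
Let $C(x)$ be the finite, possibly empty, set of base elements that (b) and (c) require $\beta_K(x)$ to dominate. The function $C$ takes countably many values, each on a measurable set. Using (a) for the smaller sets, $x \in \bigcap_{c \in C(x)} E_c$ for almost all $x$. For each value $C$, by \eqref{RIEqn} and the ccc, choose a countable list of upper bounds $e \in B$ of $C$ such that the sets $E_e$ cover almost all of $\bigcap_{c \in C} E_c$. Let $\beta_K(x)$ be the first $e$ in the list for $C(x)$ with $x \in E_e$, or $b_0$ if there is none. This completes the recursion.

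Let $N_K$ be the null set on which one of (a)--(c) fails, and take $(Z_i)$ as in $\Cov{\kappa}$. Put
\[
\Delta_x = \Bigl\{ \beta_K(x) \Bigm| x \notin \bigcup_{i \in K} Z_i \Bigr\}.
\]
This is non-empty if $x \notin Z_0$. If $K$ and $L$ satisfy the condition in braces then so does $K \cup L$. Hence $x \notin N_{K \cup L}$, and $\beta_{K \cup L}(x)$ is an upper bound of $\beta_K(x)$ and $\beta_L(x)$ in $\Delta_x$. This proves (i) of Lemma \ref{CriterionLemma}. Part (ii) follows from (a), and (iii) holds for $b_i$ on $E_{b_i} \setminus Z_i$ by (c).

If $\kappa \leq \add(\En)$ and $(N_K)$ is any family of null sets, take $Z_i = \bigcup \{N_K \mid \max K = i\}$. This is a union of fewer than $\kappa$ null sets, so $\Cov{\kappa}$ holds.
\end{proof}

\section{Domains That Are Not Represented}
\label{CounterSection}
All our counterexamples come from one construction. An \emph{L-domain} is a domain with bottom in which every principal ideal is a complete lattice. A subset of $A$ is \emph{centred} if its finite subsets have non-zero meets. A \emph{partition} is a set of pairwise disjoint non-zero elements of $A$ with join $1$.

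\begin{lem}\label{ConstructionLemma}
Let $X$ be a negligibility space, $J$ a set and $P \subseteq A \setminus \{0\}$. For each non-empty finite $K \subseteq J$, let $\Pi_K \subseteq P$ be a partition. Then there are an algebraic L-domain $D$, with a base $B$ of size at most $|P|+|J|+\aleph_0$, and an $S \in RI^A(B)$ with the following property. If $S$ has a realization, smooth or not, then there are centred sets $G_x \subseteq P$ for $x \in X$, and measurable sets $E_j$ of class $1$ for $j \in J$, such that
\begin{enumerate}[(i)]
\item for each $a \in P$, the set $\{x \mid a \in G_x\}$ is measurable and has class $a$;
\item if $x \in \bigcap_{j \in K} E_j$, then $G_x \cap \Pi_K \neq \emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be the set of pairs $(G,Y)$ such that $G \subseteq P$ is centred, $Y \subseteq J$, and $G$ meets $\Pi_K$ for every non-empty finite $K \subseteq Y$. Order $D$ by inclusion in each coordinate. It has bottom $(\emptyset,\emptyset)$ and is closed under directed unions. Let $B$ consist of the elements with $G$ and $Y$ finite. These are compact, and every finite part of an element of $D$ is contained in a member of $B$ below that element. So $D$ is algebraic with base $B$.

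A centred set contains at most one member of each partition. It follows that the elements below a given $(G,Y)$ are closed under non-empty intersections, so $D$ is an L-domain.

Define $S(G,Y) = \bigwedge G$ on $B$. This is antitone, which gives one inequality in \eqref{RIEqn}. For the other, let $C \subseteq B$ be finite, with coordinatewise union $(G,Y)$. Then
\[
\bigwedge_{c \in C} S(c) = \bigwedge G = \bigvee_{(a_K)} \Bigl( \bigwedge G \land \bigwedge_K a_K \Bigr),
\]
where $(a_K)$ ranges over all choices of $a_K \in \Pi_K$ for the finitely many non-empty $K \subseteq Y$. Each non-zero term is the value of $S$ at the upper bound $(G \cup \{a_K\}_K, Y) \in B$ of $C$. So $S \in RI^A(B)$.

Suppose $f$ realizes $S$. Write $f(x) = (G_x,Y_x)$ and put $E_j = \{x \mid j \in Y_x\}$. Part (i) says that $F(f)(\{a\},\emptyset) = a$, and (ii) holds because $f(x) \in D$. Each $E_j$ is the preimage of an open set. Its class is at least $S(\{a\},\{j\}) = a$ for every $a \in \Pi_{\{j\}}$, and so is $1$.
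\end{proof}

When applying the lemma we include $1$ in $P$, and any unspecified partition is $\{1\}$. We first show that the sample space in Theorem \ref{MainTheorem} has to depend on $\kappa$, using the classical diagonal argument on a tree of injective transfinite sequences.

\begin{thm}\label{NonAtomicTheorem}
If $X$ is a negligibility space whose algebra is not atomic, then $X$ fails to represent some algebraic L-domain. A probability space represents all domains iff it is purely atomic.
\end{thm}
\begin{proof}
Let $u \neq 0$ have no atom below it, and let $P = A \setminus \{0\}$. Suppose $G$ is centred and $u \in G$. Each non-zero $a \leq u$ splits into two disjoint non-zero parts, at least one of which is not in $G$. So a maximal disjoint family of non-zero elements below $u$ and outside $G$ has join $u$. Adding $\lnot u$ if it is non-zero, we get a partition $\Pi(G)$ disjoint from $G$.

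Let $Q$ be the set of pairs $(x,G)$ with $x \in X$ and $G$ as above. Let $J$ be the set of injective functions from ordinals to $Q$. If $s,t \in J$ and $s$ is a proper initial segment of $t$, put $\Pi_{\{s,t\}} = \Pi(G)$, where $t(\dom s) = (x,G)$.

Suppose that the $S$ of Lemma \ref{ConstructionLemma} has a realization. For each $s \in J$, by (i), choose $x_s \in E_s$ with $u \in G_{x_s}$, and let $h(s) = (x_s,G_{x_s}) \in Q$. Define $q(\beta) = h(q|_\beta)$ by transfinite recursion, for as long as $q|_\beta$ is injective. Since $Q$ is a set, there is a first $\beta$ such that $q(\beta) = q(\alpha)$ for some $\alpha<\beta$. Then $s = q|_\alpha$ and $t = q|_\beta$ are in $J$, and
\[
h(s) = h(t) = t(\dom s) = (x,G_x)
\]
for some $x \in E_s \cap E_t$. By (ii), $G_x$ meets $\Pi_{\{s,t\}} = \Pi(G_x)$, a contradiction.

If $X$ is a purely atomic probability space, partition it into countably many measurable sets $X_n$ whose classes are atoms. For any $S \in RI^A(B)$, the set $\{b \in B \mid [X_n] \leq S(b)\}$ is directed by \eqref{RIEqn}. Let $f$ take its supremum as value on $X_n$. This value lies in an open set $U$ iff $[X_n] \leq \overline{S}(U)$, so $f$ is a smooth realization of $S$.
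\end{proof}

The failure occurs among models of untyped $\lambda$-calculus as well.

\begin{cor}
If $A(X)$ is not atomic, then $X$ fails to represent some domain $D_\infty$ with $D_\infty \cong [D_\infty \to D_\infty]$.
\end{cor}
\begin{proof}
L-domains are closed under function spaces and bilimits \cite[\S 4.1]{AJ94}. So Scott's construction, started from the $D$ of Theorem \ref{NonAtomicTheorem}, gives such a domain $D_\infty$ and continuous maps $e : D \to D_\infty$ and $p : D_\infty \to D$ with $p \circ e = \mathrm{id}$. Let $h : \Op(D) \to A$ be a frame homomorphism. If $f : X \to D_\infty$ induces $U \mapsto h(e^{-1}(U))$, then $p \circ f$ induces $h$. So if $X$ represented $D_\infty$, it would represent $D$.
\end{proof}

To get counterexamples of small weight we need a standard colouring.

\begin{lem}\label{ColouringLemma}
For every infinite cardinal $\lambda$ there is a map $e : [\lambda^+]^2 \to \lambda$ that is unbounded on $[I]^2$ for every $I \subseteq \lambda^+$ of size $\lambda^+$.
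\end{lem}
\begin{proof}
Choose injections $e_\beta : \beta \to \lambda$ and put $e(\{\alpha,\beta\}) = e_\beta(\alpha)$ for $\alpha<\beta$. Some $\beta \in I$ has $|I \cap \beta| = \lambda$, and $e_\beta$ is unbounded on $I \cap \beta$.
\end{proof}

We equip $2^\Gamma$ with the completion $\mu$ of the fair coin measure on the product $\sigma$-algebra. By inner regularity and exhaustion, for each null set $N$ there is a countable partition consisting of classes of compact sets disjoint from $N$. We say that such a partition \emph{avoids} $N$.

\begin{thm}\label{AlephTwoTheorem}
If $\Gamma$ is uncountable, then $\rep(2^\Gamma) = \aleph_2$.
\end{thm}
\begin{proof}
Theorem \ref{PositiveTheorem} gives the lower bound. For the upper bound, assume $\omega_1 \subseteq \Gamma$. For each non-zero limit ordinal $\delta<\omega_1$, choose a cofinal set $L_\delta \subseteq \delta$ of order type $\omega$, and let
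\[
R_\delta = \{ x \in 2^\Gamma \mid x(\eta) = 0 \text{ for all } \eta \in L_\delta \}.
\]
This is a null set. Take $e : [\omega_2]^2 \to \omega_1$ from Lemma \ref{ColouringLemma}. Let $J = \omega_2$, and for $K \in [\omega_2]^2$ let $\Pi_K$ avoid $\bigcup_{\delta \leq e(K)} R_\delta$. Let $P$ consist of the members of the partitions and the elements $z_\eta = [\{x \mid x(\eta) = 0\}]$ for $\eta<\omega_1$. Lemma \ref{ConstructionLemma} gives a domain of weight at most $\aleph_2$. Suppose that its $S$ has a realization.

By (i), for each $\eta<\omega_1$ there is a conull set $W_\eta$ on which $x(\eta) = 0$ implies $z_\eta \in G_x$. Shrinking them by null sets, we may assume that all $W_\eta$ and all $E_\alpha$ lie in the product $\sigma$-algebra. Each such set depends on countably many coordinates. Define its \emph{height} to be the least $\zeta<\omega_1$ such that it depends only on the coordinates in $\zeta \cup (\Gamma \setminus \omega_1)$.

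There are $\xi<\omega_1$ and a set $I \subseteq \omega_2$ of size $\aleph_2$ such that $E_\alpha$ has height $\xi$ for all $\alpha \in I$. By closing off, choose a countable limit $\delta>\xi$ such that $W_\eta$ has height less than $\delta$ for all $\eta<\delta$. Then choose $K = \{\alpha,\beta\} \subseteq I$ with $e(K) \geq \delta$.

Let $\nu$ be the product measure that fixes the coordinates in $L_\delta$ at $0$ and is fair on the others. For $\zeta<\delta$ the set $L_\delta \cap \zeta$ is finite. So on sets of height $\zeta$, the measure $\nu$ agrees with $\mu$ conditioned on an event of positive probability. Hence $E_\alpha$, $E_\beta$ and each $W_\eta$ with $\eta<\delta$ have $\nu$-measure $1$. So does $R_\delta$, and we can pick
\[
x \in R_\delta \cap E_\alpha \cap E_\beta \cap \bigcap_{\eta \in L_\delta} W_\eta.
\]
Then $G_x$ contains $z_\eta$ for all $\eta \in L_\delta$. By (ii), it also contains $[T]$ for some compact $T$ disjoint from $R_\delta$. By compactness, $T$ is disjoint from the intersection of finitely many of the sets $\{y \mid y(\eta) = 0\}$ with $\eta \in L_\delta$. This contradicts the fact that $G_x$ is centred.
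\end{proof}

For $2^\omega$, equivalently for Lebesgue measure on $[0,1]$, the sufficient condition of Theorem \ref{PositiveTheorem} is also necessary. We write $\non(\En)$ for the least size of a non-null set.

\begin{thm}\label{LebesgueTheorem}
The space $2^\omega$ represents all domains of weight at most $\kappa$ iff it has property $\Cov{\kappa}$. Moreover,
\[
\add(\En)^+ \leq \rep(2^\omega) \leq \non(\En)^+.
\]
\end{thm}
\begin{proof}
Sufficiency and the lower bound are in Theorem \ref{PositiveTheorem}. For necessity, let null sets $(N_K)$ be given. Take $J = \kappa$, let $\Pi_K$ avoid $N_K$, and let $P$ consist of the members of the partitions and the classes of the non-empty clopen sets. The domain of Lemma \ref{ConstructionLemma} has weight at most $\kappa$, so $S$ has a realization.

There are countably many clopen sets. So by (i) there is a conull set $W$ such that $[C] \in G_x$ whenever $x \in W$ and $C$ is a clopen neighbourhood of $x$. Put $Z_i = 2^\omega \setminus (W \cap E_i)$. If $x \notin \bigcup_{i \in K} Z_i$, then by (ii) $G_x$ contains $[T]$ for a compact $T$ disjoint from $N_K$. Since $G_x$ is centred, every clopen neighbourhood of $x$ meets $T$. So $x \in T$, and $x \notin N_K$. This proves $\Cov{\kappa}$.

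For the upper bound, let $\lambda = \non(\En)$, let $\{y_\xi \mid \xi<\lambda\}$ be non-null, and take $e$ from Lemma \ref{ColouringLemma}. For $K \in [\lambda^+]^2$, the set $N_K = \{y_\xi \mid \xi \leq e(K)\}$ is null. Given null sets $(Z_i)_{i<\lambda^+}$, there is $\xi$ such that $I = \{i \mid y_\xi \notin Z_i\}$ has size $\lambda^+$. Choose $K \in [I]^2$ with $e(K) \geq \xi$. Then $y_\xi \in N_K \setminus \bigcup_{i \in K} Z_i$, so $\Cov{\lambda^+}$ fails.
\end{proof}

Under the continuum hypothesis, or Martin's axiom, $\add(\En) = \non(\En) = 2^{\aleph_0}$ \cite{BJ95}, so $\rep(2^\omega) = (2^{\aleph_0})^+$. Whether Lebesgue measure represents all domains of weight $\aleph_2$ is therefore independent of ZFC.

\begin{cor}\label{RadonCor}
Let $X$ be a Hausdorff space with a complete Radon probability measure. Then
\[
\rep(X) = \begin{cases}
\infty & \text{if } A(X) \text{ is atomic,} \\
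\rep(2^\omega) & \text{if } A(X) \text{ is separable and not atomic,} \\
\aleph_2 & \text{if } A(X) \text{ is not separable.}
\end{cases}
\]
\end{cor}
\begin{proof}
The first case is in Theorem \ref{NonAtomicTheorem}. In the other cases, Maharam's theorem \cite[\S\S 331--332]{Fre3} gives a non-zero $u \in A(X)$ and an isomorphism $\iota$ from the algebra of elements below $u$ onto $A(2^\Gamma)$. In the second case $\Gamma = \omega$ and $\lnot u$ is the join of the atoms, and in the third $\Gamma$ is uncountable.

We use the following case of \cite[343B]{Fre3}: if $X_1$ is a Radon probability space and $X_2$ a complete probability space, then every join-preserving Boolean homomorphism $A(X_1) \to A(X_2)$ is induced by a measurable map $X_2 \to X_1$. So $\rho(a) = \iota(a \land u)$ is induced by some $\phi : 2^\Gamma \to X$. A frame homomorphism $h : \Op(D) \to A(2^\Gamma)$ can be written $\rho \circ h'$, where $h'$ is $\iota^{-1} \circ h$ on $u$ and is given by a constant random variable on $\lnot u$. If $f$ induces $h'$, then $f \circ \phi$ induces $h$. Hence $\rep(X) \leq \rep(2^\Gamma)$. With Theorems \ref{PositiveTheorem} and \ref{AlephTwoTheorem}, this settles the third case.

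In the second case, let $[E] = u$. Then $\iota^{-1}$ is induced by a measurable map $E \to 2^\omega$, so $E$ represents every domain that $2^\omega$ does. The set $X \setminus E$ is null or purely atomic. Combining realizations on the two parts gives $\rep(X) \geq \rep(2^\omega)$.
\end{proof}

\section{Conclusions}
The correspondence between random variables and Boolean-valued domains does not need a countable base. It holds for every domain once the sample space is suitably chosen and the random variables are adapted, and this requires no change to the algebra of events. If a complete probability space is prescribed in advance, then $\aleph_1$ is the largest weight that is always safe.

Two questions are left open. The first is to characterize, in order-theoretic terms, the domains represented by all complete probability spaces. This class contains the coherent domains and those of weight at most $\aleph_1$, but not all L-domains. The second is whether $\rep(2^\omega)$ can be expressed in terms of known cardinal invariants. The appendix rules out the two obvious candidates.

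\appendix

\section{Independence Results for Lebesgue Measure}
\label{ForcingAppendix}
Here $\En$ is the null ideal of $2^\omega$. We show that neither bound in Theorem \ref{LebesgueTheorem} is provably an equality. No proof in the main text depends on this.

We use three standard facts, in which boundedness in $\omega^\omega$ refers to eventual domination.
\begin{enumerate}[(F1)]
\item Every null set is contained in $\limsup_k C(k)$ for some clopen sets with $\mu(C(k)) \leq 4^{-k}$ \cite[\S 2.3]{BJ95}.
\item $\add(\En) \leq \mathfrak{b}$, the least size of an unbounded subset of $\omega^\omega$ \cite[Chapter 2]{BJ95}.
\item Forcing with a countable poset keeps every unbounded set unbounded. If $H \subseteq \omega^\omega$ is unbounded and each countable subset of $H$ is dominated by a member of $H$, then the unboundedness of $H$ is preserved at limit stages of finite support ccc iterations \cite{JS90}, \cite[\S 6.5]{BJ95}.
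\end{enumerate}
The next proof uses a poset with many countable complete subposets, a property studied in \cite{BJZ97}.

\begin{prop}
It is consistent with ZFC that $\add(\En) = \aleph_1$ and $\Cov{\aleph_2}$ holds, so that $\add(\En)^+ < \rep(2^\omega)$.
\end{prop}
\begin{proof}
Suppose we are given clopen sets $C_L(k)$ of measure at most $4^{-k}$, for $k<\omega$ and non-empty finite $L \subseteq \omega_2$. We describe a forcing that adds clopen sets $U_i(k)$ of measure at most $2^{-k}$, for $i<\omega_2$, such that for each $L$
\begin{equation}\label{ForcingEqn}
C_L(k) \subseteq \bigcup_{i \in L} U_i(k) \qquad \text{for all but finitely many } k.
\end{equation}
The null sets $Z_i = \limsup_k U_i(k)$ then satisfy $\limsup_k C_L(k) \subseteq \bigcup_{i \in L} Z_i$, in every further extension as well.

A condition of $\mathbb{Q}$ is a triple $p = (K,n,u)$, where $K \subseteq \omega_2$, $|K| \leq n<\omega$, and $u$ assigns to each $(i,k) \in K \times n$ a clopen set of measure at most $2^{-k}$. We put $(K',n',u') \leq (K,n,u)$ if $K' \supseteq K$, $n' \geq n$, $u' \supseteq u$ and
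\[
C_L(k) \subseteq \bigcup_{i \in L} u'(i,k) \qquad \text{whenever } \emptyset \neq L \subseteq K \text{ and } n \leq k<n'.
\]
For $k \geq |K|$ the set $V_K(k) = \bigcup_{\emptyset \neq L \subseteq K} C_L(k)$ has measure at most $2^{|K|}4^{-k} \leq 2^{-k}$. So we can increase $n$ by continuing every row with the sets $V_K(k)$, and afterwards add any new index with a row of empty sets. Hence a generic filter gives \eqref{ForcingEqn}.

For $T \subseteq \omega_2$, let $\mathbb{Q}_T$ be the set of conditions with $K \subseteq T$, and let $p|_T$ be obtained from $p$ by deleting the rows outside $T$. We claim that any $q = (K',n',u') \in \mathbb{Q}_T$ with $q \leq p|_T$ is compatible with $p = (K,n,u)$. Continue the rows of $p$ indexed by $K \setminus T$ with the sets $V_K(k)$, and the rows of $q$ with the sets $V_{K'}(k)$, up to length $\max(n',|K \cup K'|)$. The result extends $q$. To see that it extends $p$, let $\emptyset \neq L \subseteq K$ and $k \geq n$. If $L \not\subseteq T$, then a row indexed by $L \setminus T$ covers $C_L(k)$. If $L \subseteq T$, then $L \subseteq K'$, and $C_L(k)$ is covered because $q \leq p|_T$ when $k<n'$, and by $V_{K'}(k)$ when $k \geq n'$.

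Since $p \mapsto p|_T$ is monotone, the claim shows that $\mathbb{Q}_T$ is a complete subposet of $\mathbb{Q}$. It also shows that two conditions with the same $n$ that agree on their common rows are compatible, so $\mathbb{Q}$ is ccc by the $\Delta$-system lemma. Thus every real added by $\mathbb{Q}$ is added by $\mathbb{Q}_T$ for a countable $T$. This poset is countable, so $\mathbb{Q}$ keeps unbounded sets unbounded.

Now start from a model of GCH and iterate posets of this form with finite support for $\omega_3$ steps. Each family $(C_L(k))$ of the final model has size $\aleph_2$, so it appears at an intermediate stage. As $\aleph_3^{\aleph_2} = \aleph_3$, the usual bookkeeping ensures that every such family is treated. By (F1), $\Cov{\aleph_2}$ holds in the final model. By (F3), the $\aleph_1$ functions $\omega \to \omega$ of the ground model remain unbounded, so $\add(\En) = \aleph_1$ by (F2).
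\end{proof}

\begin{prop}
After adding $\aleph_2$ Cohen reals, $\non(\En) \geq \aleph_2$ and $\Cov{\aleph_2}$ fails, so that $\rep(2^\omega) = \aleph_2 < \non(\En)^+$.
\end{prop}
\begin{proof}
Index the Cohen reals as $(c_K)_{K \in [\omega_2]^2}$. Let $R \subseteq 2^\omega$ be a dense $G_\delta$ null set coded in the ground model $V$, and put $N_K = c_K + R$, with addition modulo $2$. If $y$ is a real of $V[c_L : L \neq K]$, then $c_K \in y + R$, so $y \in N_K$. Any $\aleph_1$ reals lie in one such model, so $\non(\En) \geq \aleph_2$.

Let $(Z_i)_{i<\omega_2}$ be null sets, which we may take to be Borel. By the ccc there is in $V$ a sequence of countable sets $T_i \subseteq [\omega_2]^2$ such that $Z_i$ is coded in $V[c_L : L \in T_i]$. Choose $\beta \geq \omega_1$ that occurs in no pair of $\bigcup_{i<\omega_1} T_i$, and then $\alpha<\omega_1$ that occurs in no pair of $T_\beta$. For $K = \{\alpha,\beta\}$, the null set $Z_\alpha \cup Z_\beta$ is coded in $V[c_L : L \neq K]$, so it omits a real of that model. That real lies in $N_K$, and so $N_K \not\subseteq Z_\alpha \cup Z_\beta$.
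\end{proof}

\end{document}
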